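\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,times}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ACK}{\mathrm{ACK}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\aco}{aco}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[The Bishop--Phelps--Bollob\'as theorem for $\G$-flat operators]
{A short proof of the Bishop--Phelps--Bollob\'as theorem for $\G$-flat operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

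\begin{abstract}
Cascales, Guirao, Kadets and Soloviova proved a Bishop--Phelps--Bollob\'as
theorem for $\G$-flat operators with values in a space with $\ACK_\rho$
structure. We give a short proof of it, based on one observation: the
approximating operator is, up to an arbitrarily small error, a rank-one
perturbation of a multiple of the given one. The theorem's two estimates,
originally obtained in separate cases, then follow from a single sharper one.
As a by-product, the bound $\sqrt{2\eps(1+\rho)/(1-\rho)}$, known for range
spaces with property $\beta$, extends to all spaces with $\ACK_\rho$ structure.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X$ and $Y$ are Banach spaces over the same field, real or complex.
We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere,
$L(X,Y)$ for the bounded linear operators, $L(Y)=L(Y,Y)$, and $\aco V$ for the
absolutely convex hull of $V$. For $f\in X^*$ and $y\in Y$, the operator
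$x\mapsto f(x)y$ is denoted by $f\otimes y$. A set $\G\subset B_{Y^*}$ is
\emph{$1$-norming} if $\norm{y}=\sup_{y^*\in\G}|y^*(y)|$ for all $y\in Y$.

Following \cite{AAGM}, the pair $(X,Y)$ has the \emph{Bishop--Phelps--Bollob\'as
property} (BPB property) if to each $\gamma>0$ there corresponds an $\eps>0$
with the following feature: whenever $T\in S_{L(X,Y)}$ and $x_0\in S_X$ satisfy
$\norm{Tx_0}>1-\eps$, some $S\in S_{L(X,Y)}$ and $u_0\in S_X$ with
$\norm{Su_0}=1$ lie at distance less than $\gamma$ from $T$ and $x_0$,
respectively. If this holds for all Asplund operators $T$, with $\eps$
independent of $X$, then $Y$ is said to have the \emph{A-BPBp}.

The case of one-dimensional $Y$ is Bollob\'as' theorem \cite{Bol}. In 2008
Acosta, Aron, Garc\'{\i}a and Maestre \cite{AAGM} obtained the BPB property for
every $Y$ with Lindenstrauss' property $\beta$. Asplund operators into $C(K)$
were treated by Aron, Cascales and Kozhushkina \cite{ACK}, and those into
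uniform algebras by Cascales, Guirao and Kadets \cite{CGK}. These results were
unified by Cascales, Guirao, Kadets and Soloviova in the next theorem, whose
terms are explained in Definitions \ref{def:flat} and \ref{def:ACK}.

\begin{theo}[{\cite[Theorem 3.4]{CGKS}}]\label{theo:CGKS}
Let $Y\in\ACK_\rho$, with associated $1$-norming set $\G$. Suppose that
$T\in S_{L(X,Y)}$ is $\G$-flat, $0<\eps\le 1/2$, $x_0\in S_X$ and
$\norm{Tx_0}>1-\eps$. Then there are $u_0\in S_X$ and $S\in S_{L(X,Y)}$ with
$\norm{Su_0}=1$ and
\begin{equation}\label{eq:CGKS}
\max\{\norm{x_0-u_0},\norm{T-S}\}
<\sqrt{2\eps}\left(1+\frac{2}{1-\rho+\sqrt{2\eps}}\right).
\end{equation}
For $Y\in\ACK$ the right-hand side can be replaced by $\sqrt{2\eps}$. If $T$
lies in a $\G$-flat ideal, then $S$ can be taken in that ideal. In particular,
$Y$ has the A-BPBp.
\end{theo}

The proof in \cite{CGKS} first extends a result of Phelps
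\cite[Corollary 2.2]{Phe74} to functionals of norm less than one, by
normalizing and then maximizing an auxiliary function. It next localizes this
extension in a Basic Lemma. Finally, it estimates the approximating operator
through its adjoint, with different choices of parameters for $\ACK_\rho$ and
for $\ACK$. The argument was later adapted to the pointwise BPB property
\cite{DKKLM} and to quasi-$\ACK$ structure \cite[Theorem 2.3]{CJ}. There are
also versions of the theorem for Lipschitz maps \cite{CM} and for range
strongly exposing operators \cite{dR}.

The purpose of this note is to prove Theorem \ref{theo:CGKS} more simply. We
keep the formula for $S$ from \cite{CGKS} and change the way it is analysed.
Lemma \ref{lem:rankone} shows that $S$ is arbitrarily close to an operator of
the form $(1-t)T+h\otimes y$. This is the shape of Lindenstrauss' perturbation
for property $\beta$ \cite{Lin,AAGM}, and it can be estimated in one line, as
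Kadets and Soloviova do in that setting \cite[Theorem 2.1]{KS}. The resulting
bound is smaller than \eqref{eq:CGKS} and equals $\sqrt{2\eps}$ when $\rho=0$,
so simple $\ACK$ structure needs no separate treatment. The scalar step is
shortened too: the Br{\o}ndsted--Rockafellar theorem, applied to the norm,
gives it directly, and no Basic Lemma is needed. No result of \cite{CGKS} is
used in the proof.

Section 2 recalls $\G$-flat operators and contains the scalar step. Section 3
proves the sharper estimate and deduces Theorem \ref{theo:CGKS} from it.
Section 4 discusses the constants. Background on convex functions and Asplund
spaces can be found in \cite{Phe93}.

\section{$\G$-flat operators and the scalar lemma}

Subsets of $Y^*$ always carry the relative $w^*$-topology, while diameters and
distances refer to the norm.

\begin{defi}[{\cite[Definitions 2.8 and 3.3]{CGKS}}]\label{def:flat}
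Let $\G\subset Y^*$. An operator $T\in L(X,Y)$ is \emph{$\G$-flat} if, for each
$\eta>0$, each non-empty open subset of $\G$ contains a non-empty open subset
$U$ of $\G$ with $\diam T^*(U)<\eta$. A \emph{$\G$-flat ideal} is a linear
subspace of $L(X,Y)$ that consists of $\G$-flat operators, contains the
finite-rank operators, and is stable under $T\mapsto FT$ for all $F\in L(Y)$.
\end{defi}

The following known example \cite[Example A]{CGKS} is needed only for the last
sentence of Theorem \ref{theo:CGKS}.

\begin{exa}\label{exa:asplund}
Let $T$ be an \emph{Asplund operator}, that is, $T=T_2T_1$ with
$T_1\in L(X,Z)$, $T_2\in L(Z,Y)$ and $Z$ an Asplund space. Then $T$ is
$\G$-flat for every $\G\subset B_{Y^*}$. Indeed, every non-empty bounded subset
of $Z^*$ has non-empty relatively $w^*$-open subsets of arbitrarily small
diameter \cite{NP}, \cite[Theorem 2.32]{Phe93}. Given a non-empty open
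$W\subset\G$, take such a subset $D$ of $T_2^*(W)$. Then
$U=W\cap(T_2^*)^{-1}(D)$ is non-empty and open in $\G$, and
$\diam T^*(U)\le\norm{T_1}\diam D$.
\end{exa}

Theorem \ref{theo:CGKS} contains Bollob\'as' theorem, so some scalar result of
Bishop--Phelps type has to enter. We use the following classical one.

\begin{pro}[Br{\o}ndsted--Rockafellar \cite{BR}; see
{\cite[Theorem 3.17]{Phe93}}]\label{pro:BR}
Let $\varphi$ be a continuous convex function on a real Banach space $X$, and
let $\eps,d>0$. Suppose that $x_0\in X$ and $f\in X^*$ satisfy
$\varphi(x)\ge\varphi(x_0)+f(x-x_0)-\eps$ for all $x\in X$. Then there are
$z\in X$ and $g\in X^*$ such that $\norm{x_0-z}\le\eps/d$, $\norm{f-g}\le d$,
and $\varphi(x)\ge\varphi(z)+g(x-z)$ for all $x\in X$.
\end{pro}

The statement of the next lemma is known; see \cite[Corollary 2.4]{CKMMR},
\cite[Proposition 2.11]{CGKS} and \cite[Lemma 2.3]{KS}. Deriving such
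statements from Proposition \ref{pro:BR} is a standard device. Its advantage
here is that $f$ never has to be normalized.

\begin{lem}\label{lem:scalar}
Let $0<\eps<d$, $x_0\in S_X$, $f\in B_{X^*}$ and $|f(x_0)|\ge1-\eps$. Then
there are $u_0\in S_X$ and $g\in S_{X^*}$ with
\[
|g(u_0)|=1,\qquad \norm{x_0-u_0}\le 2\eps/d,\qquad \norm{f-g}\le d .
\]
\end{lem}

\begin{proof}
After multiplying $f$ by a unimodular scalar and passing to real parts, we may
assume that $X$ is real and $f(x_0)\ge1-\eps$. Then Proposition \ref{pro:BR}
applies to $\varphi=\norm{\cdot}$ and gives $z$ and $g$. Its last inequality
means that $\norm{g}\le1$ and $g(z)=\norm{z}$. Since
$\norm{x_0-z}\le\eps/d<1$, we can put $u_0=z/\norm{z}$. Then $g(u_0)=1$ and
$\norm{z-u_0}=\bigl|\norm{z}-\norm{x_0}\bigr|\le\eps/d$, whence
$\norm{x_0-u_0}\le2\eps/d$.
\end{proof}

\section{The $\ACK$ structure and the main theorem}

\begin{defi}[{\cite[Definition 3.1]{CGKS}}]\label{def:ACK}
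Let $\rho\in[0,1)$. We write $Y\in\ACK_\rho$ if there is a $1$-norming set
$\G\subset B_{Y^*}$ such that, for each $\eta>0$ and each non-empty open
$U\subset\G$, one can find $V\subset U$, $y_1^*\in V$, $e\in S_Y$ and
$F\in L(Y)$ satisfying:
\begin{enumerate}
\item[(I)] $\norm{Fe}=\norm{F}=1$;
\item[(II)] $y_1^*(Fe)=1$;
\item[(III)] $F^*y_1^*=y_1^*$;
\item[(IV)] $|y^*(Fe)|\le\rho$ for all $y^*\in\G\setminus V_1$, where
\[
V_1=\{y^*\in\G:\norm{F^*y^*}+(1-\eta)\norm{y^*-F^*y^*}\le1\};
\]
\item[(V)] $\dist(F^*y^*,\aco V)<\eta$ for all $y^*\in\G$;
\item[(VI)] $|v^*(e)-1|\le\eta$ for all $v^*\in V$.
\end{enumerate}
If one can always achieve $V_1=\G$, then $Y$ has \emph{simple $\ACK$
structure}, written $Y\in\ACK$.
\end{defi}

When $V_1=\G$, condition (IV) is vacuous. Thus $Y\in\ACK$ implies
$Y\in\ACK_0$, with the same $\G$. We shall prove the following form of
Theorem \ref{theo:CGKS}.

\begin{theo}\label{theo:main}
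Let $Y\in\ACK_\rho$, with associated $1$-norming set $\G$. Suppose that
$T\in S_{L(X,Y)}$ is $\G$-flat, $0<\eps<\lambda$, $x_0\in S_X$ and
$\norm{Tx_0}>1-\eps$. Then there are $u_0\in S_X$ and $S\in S_{L(X,Y)}$ with
$\norm{Su_0}=1$,
\[
\norm{x_0-u_0}<\frac{2\eps}{\lambda}\qquad\text{and}\qquad
\norm{T-S}<\lambda\left(1+\frac{2\rho}{1-\rho+\rho\lambda}\right).
\]
Moreover, $S$ belongs to every $\G$-flat ideal that contains $T$.
\end{theo}

The proof rests on the fact that $FT$ is almost of rank one.

\begin{lem}\label{lem:rankone}
Let $U$, $\eta$, $V$, $y_1^*$, $e$, $F$ be as in Definition \ref{def:ACK}. If
$T\in B_{L(X,Y)}$, $\diam T^*(U)\le\eta$ and $f=T^*y_1^*$, then
$\norm{FT-f\otimes Fe}\le4\eta$.
\end{lem}

\begin{proof}
Let $x\in B_X$ and $y=Tx-f(x)e$, so that $\norm{y}\le2$. For $v^*\in V$,
condition (VI) gives
\[
|v^*(y)|\le|(T^*v^*-f)(x)|+|f(x)|\,|1-v^*(e)|\le2\eta,
\]
and this bound passes to all $v^*\in\aco V$. By (V),
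$|y^*(Fy)|\le2\eta+\eta\norm{y}\le4\eta$ for all $y^*\in\G$. Hence
$\norm{FTx-f(x)Fe}=\norm{Fy}\le4\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Put $\tau=\rho\lambda/(1-\rho+\rho\lambda)\in[0,1)$, so that our goal is
$\norm{T-S}<\lambda+2\tau$. Fix $\theta\in(0,1)$ with
$\norm{Tx_0}>1-\theta^2\eps$, set $d=\theta\lambda$, and choose
$t\in(\tau,1)$ with $d+2t<\lambda+2\tau$. Since
$(1-t)\rho d\le(1-\tau)\rho\lambda=(1-\rho)\tau<(1-\rho)t$, a small enough
$\eta>0$ satisfies
\begin{equation}\label{eq:eta}
\rho\bigl(t+(1-t)d\bigr)+4\eta\le t
\qquad\text{and}\qquad d+2t+4\eta<\lambda+2\tau .
\end{equation}

The open set $\{y^*\in\G:|y^*(Tx_0)|>1-\theta^2\eps\}$ is non-empty because
$\G$ is $1$-norming. By flatness it contains a non-empty open $U$ with
$\diam T^*(U)<\eta$. Take $V$, $y_1^*$, $e$, $F$ from Definition \ref{def:ACK}
for this $U$ and $\eta$, and put $f=T^*y_1^*$. Lemma \ref{lem:scalar}, with
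$\theta^2\eps$ in place of $\eps$, provides $u_0\in S_X$ and $g\in S_{X^*}$
with $|g(u_0)|=1$, $\norm{f-g}\le d$ and
$\norm{x_0-u_0}\le2\theta\eps/\lambda<2\eps/\lambda$. Define
\begin{align}
S&=g\otimes Fe+(1-t)(T-FT)\label{eq:S1}\\
 &=(1-t)T+h\otimes Fe+R,\label{eq:S2}
\end{align}
where $h=tg+(1-t)(g-f)$ and $R=(1-t)(f\otimes Fe-FT)$. Here
$\norm{h}\le t+(1-t)d$, and $\norm{R}\le4\eta$ by Lemma \ref{lem:rankone}.

By \eqref{eq:S1}, $S$ lies in every $\G$-flat ideal containing $T$. By
\eqref{eq:S2}, (I) and \eqref{eq:eta},
\[
\norm{T-S}\le t+\norm{h}+4\eta\le d+2t+4\eta<\lambda+2\tau .
\]
For $y^*\in V_1$, formula \eqref{eq:S1} and the inequality $\eta\le t$ give
\[
\norm{S^*y^*}\le\norm{F^*y^*}+(1-t)\norm{y^*-F^*y^*}\le1 .
\]
For $y^*\in\G\setminus V_1$, formula \eqref{eq:S2}, (IV) and \eqref{eq:eta}
give
\begin{equation}\label{eq:off}
\norm{S^*y^*}\le1-t+\rho\norm{h}+4\eta\le1 .
\end{equation}
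As $\G$ is $1$-norming, $\norm{S}\le1$. Finally, $S^*y_1^*=g$ by
\eqref{eq:S1}, (II) and (III). Therefore $\norm{Su_0}\ge|g(u_0)|=1$, and so
$\norm{S}=\norm{Su_0}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:CGKS}]
Theorem \ref{theo:main} with $\lambda=\sqrt{2\eps}$ applies for every
$\eps\in(0,2)$. It gives the assertion about ideals, together with
\begin{equation}\label{eq:better}
\max\{\norm{x_0-u_0},\norm{T-S}\}
<\sqrt{2\eps}\left(1+\frac{2\rho}{1-\rho+\rho\sqrt{2\eps}}\right).
\end{equation}
This implies \eqref{eq:CGKS}, because
$\rho(1-\rho+\lambda)\le1-\rho+\rho\lambda$. For $Y\in\ACK$ we take $\rho=0$,
and the bound is $\sqrt{2\eps}$. The bound depends only on $\rho$ and $\eps$
and tends to $0$ with $\eps$, so Example \ref{exa:asplund} yields the A-BPBp.
\end{proof}

\begin{rem}
Formula \eqref{eq:S1} is the one used in \cite[Lemma 3.5]{CGKS}; the
simplification comes from rewriting it as \eqref{eq:S2}. In \eqref{eq:off} the
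factor $\rho$ multiplies all of $h$, whereas the corresponding estimate in
\cite{CGKS} applies it only to the summand $tg$. That estimate requires
$t>d/(1-\rho+d)$ even when $\rho=0$, so it cannot give the bound
$\sqrt{2\eps}$ for simple $\ACK$ structure. The smaller threshold $\tau$ used
here also appears, for property $\beta$, in \cite[Lemma 3.2]{KS}.
\end{rem}

\section{The dependence on $\rho$}

A different choice of $\lambda$ balances the two estimates of
Theorem \ref{theo:main}. For real spaces with property $\beta$, the resulting
bound is due to Kadets and Soloviova \cite[Theorem 2.1]{KS}.

\begin{cor}\label{cor:modulus}
Let $Y$, $\G$, $T$ and $x_0$ be as in Theorem \ref{theo:main}, with
$\norm{Tx_0}>1-\eps$ and $0<\eps<2(1-\rho)/(1+\rho)$. Then there are
$u_0\in S_X$ and $S\in S_{L(X,Y)}$ with $\norm{Su_0}=1$ and
\[
\max\{\norm{x_0-u_0},\norm{T-S}\}<\sqrt{2\eps\,\frac{1+\rho}{1-\rho}},
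\]
and $S$ belongs to every $\G$-flat ideal that contains $T$.
\end{cor}

\begin{proof}
Take $\lambda=\sqrt{2\eps(1-\rho)/(1+\rho)}$, which exceeds $\eps$. The second
bound in Theorem \ref{theo:main} is at most $\lambda(1+\rho)/(1-\rho)$. This
number and $2\eps/\lambda$ both equal $\sqrt{2\eps(1+\rho)/(1-\rho)}$.
\end{proof}

\begin{rem}
For small $\eps$, the coefficient of $\sqrt{\eps}$ in \eqref{eq:CGKS} is of
order $(1-\rho)^{-1}$, and in Corollary \ref{cor:modulus} it is of order
$(1-\rho)^{-1/2}$. The latter order cannot be lowered. For $\rho\in[1/2,1)$,
Kadets and Soloviova \cite[Section 3]{KS} construct a real two-dimensional
space $Y_\rho$ having property $\beta$ with parameter $\rho$, such that no
bound below $\min\{\sqrt{2\rho\eps/(1-\rho)},1\}$ is valid for operators from
$\ell_1^2$ to $Y_\rho$. This space is in $\ACK_\rho$
\cite[Theorem 4.9]{CGKS}, and all these operators are $\G$-flat by
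Example \ref{exa:asplund}.
\end{rem}

\end{document}
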